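# The random-pair Monte shuffle: exact total variation profile and pointwise cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random-pair Monte shuffle, a public random pair of positions is exchanged according to a hidden fair bit. Mironov proved that the conditional total variation mixing time is $2n\log n+O(n)$. We determine the limit profile: after $2n\log n+cn$ steps, the conditional distance converges in probability to $2\Phi(e^{-c/2}/2)-1$. This gives the mixing time to within $o(n)$, even for errors as small as $\exp(-n^{1/2-\eta})$. We also prove that pointwise mixing has a cutoff at $a_*n\log n$, where $a_*=\min_{q>1}q/(1-2^{1-q})=3.8640\ldots$. The previous bounds on this constant were $2$ and $4$.

## 1. Introduction

### The model and previous results

Let $\tau_t=(u_t\,w_t)$, where all endpoints are independent and uniform on $[n]$, and $\tau_t=\mathrm{id}$ if $u_t=w_t$. This sequence is the public *schedule*. With independent hidden fair bits $b_t$, put $\pi_m=\tau_m^{b_m}\cdots\tau_1^{b_1}$.

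Let $\Pi_m$ be the law of $\pi_m$ given the schedule, and let $L_m=n!\,\Pi_m$. We write $\mathbb E_\sigma$ for the average over an independent uniform $\sigma\in S_n$, and $\mathbb E$ for the average over all randomness. Define
$$
\Delta_m=\tfrac12\mathbb E_\sigma|L_m(\sigma)-1|,\qquad
\Delta_m^\infty=\max_\sigma|L_m(\sigma)-1|,\qquad
m_\varepsilon(n)=\min\{m:\mathbb E\Delta_m\le\varepsilon\}.
$$

To my knowledge, the best previous results are the following.

* **Total variation.** Mironov [M, Theorem 1.1] proved $m_\varepsilon(n)=2n\log n+O_\varepsilon(n)$. At $m=2n\log n+cn$, his bounds are $\mathbb E\Delta_m\ge1-8e^{c/2}$ for $c<0$ and $\mathbb E\Delta_m\le8e^{-c/2}$ for $c>0$.
* **Pointwise error.** Anari [A] proved that $O(n\log n)$ steps make $\Delta_m^\infty$ small with high probability. Mironov [M, Proposition 2.3] improved this to $4n\log n+O(n)$. The lower bound, inherited from total variation, was $2n\log n-O(n)$.

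### New results

Let $\Phi$ be the standard normal distribution function, and put
$$
v_m=n^2e^{-m/n},\qquad \Psi(v)=2\Phi(\sqrt v/2)-1 .
$$
Mironov's test statistic, rescaled, is
$$
G_m(\sigma)=(n-1)\sum_iC_m(\sigma(i),i),\qquad
C_m(j,i)=\mathbb P(\pi_m(i)=j\mid\text{schedule})-\tfrac1n .
$$

**Theorem 1 (profile).**

(a) For every fixed $\eta\in(0,1/2)$,
$$
\lim_{n\to\infty}\ \sup_{0\le m\le n^{3/2-\eta}}\ \mathbb E\left|\frac{\Delta_m}{\Psi(v_m)}-1\right|=0 .
$$

(b) Uniformly for $\exp(-n^{1/2-\eta})\le\varepsilon\le1-\eta$,
$$
m_\varepsilon(n)=2n\log n-2n\log\!\Big(2\Phi^{-1}\big(\tfrac{1+\varepsilon}2\big)\Big)+o(n).
$$

(c) Let $m=2n\log n+cn+o(n)$, $v=e^{-c}$ and $Y\sim N(0,v)$. Then
$$L_m(\sigma)-e^{G_m(\sigma)-v/2}\to0\quad\text{in probability.}$$
For every continuous $g$ with $g(x)=O(1+x^2)$, we have $\mathbb E_\sigma g(L_m)\to\mathbb Eg(e^{Y-v/2})$ in $L^1$.

In particular, the conditional relative entropy tends to $e^{-c}/2$, and the conditional chi-square divergence tends to $\exp(e^{-c})-1$. The profile is Gaussian, whereas for classical random transpositions it is Poissonian [T].

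**Theorem 2 (pointwise cutoff).** Let
$$a_*=\min_{q>1}\frac{q}{1-2^{1-q}}=3.8640\ldots$$

(a) There is an absolute constant $K$ such that, for every fixed $c\ge0$ and $m=\lceil a_*n\log n+cn\rceil$,
$$\limsup_{n\to\infty}\mathbb E\Delta^\infty_m\le Ke^{-2c/a_*}.$$

(b) If $a<a_*$ is fixed and $m\le an\log n$, then $\max_\sigma L_m(\sigma)\to\infty$ in probability.

Theorem 2 determines the leading term of the pointwise mixing time. I do not determine its second-order term.

### Method and credit

The main new tool is a bound on mixed $\ell^q(\ell^2)$ norms of the $k$-card kernel for $2<q<3$ (Proposition 5). Both theorems rest on it.

The collision identity and the change-of-schedule argument come from [M]. A column of $C_m$ follows the repeated averaging process, which Chatterjee, Diaconis, Sly and Zhang [CDSZ] analysed through fragmentation. The exponent $\alpha(q)$ below appears in the inelastic Maxwell model [BK]. Optimizing $\alpha(q)/q$ is the classical way to locate the extreme particle of a branching random walk [B].

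The last step of Theorem 1(c) matches a Gaussian shift with a sharp second moment. Jiang [J] uses this step for the Rudvalis shuffle, and it is related to small subgraph conditioning. Harmonic functions on tuples are also used in [J].

## 2. Preliminaries

Throughout, $n$ is large and $\rho=1-1/n$. At time $t$ we write $s=t/n$. Norms of vectors and matrices are unnormalized and entrywise. Constants $K$ may change from line to line and may depend on the exponent $q$, but not on $n,k,t$.

We use four known probabilistic results.

**(T1)** [BE] Martingale differences satisfy $\mathbb E|\sum\xi_t|^p\le2\sum\mathbb E|\xi_t|^p$ for $1\le p\le2$.

**(T2)** [H, Mo] For a deterministic $n\times n$ matrix $X$, the sum $\sum_iX_{\sigma(i),i}$ has variance at most $\|X\|_2^2/(n-1)$. If the row and column sums vanish, its mean is zero. If in addition $\|X\|_2^2/n\to1$ and $\|X\|_q^q/n\to0$ for some $q>2$, it converges in law to $N(0,1)$.

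**(T3)** [HH, Chapter 3] Suppose the conditional variances of a martingale difference array sum to a constant $V+o_{\mathbb P}(1)$. Suppose its conditional absolute $q$th moments sum to $o_{\mathbb P}(1)$ for some $q>2$. Then its sum converges in law to $N(0,V)$.

**(T4)** [M, Proposition 2.7] $\operatorname{Var}\sum_iC_t(\pi_t(i),i)\le\rho^t+(n-1)(1-\frac3{2n})^t$.

### Fourier levels

Put $P_\tau=(\mathrm{id}+\tau)/2$ and $M_t=P_{\tau_t}\cdots P_{\tau_1}$. These act in every orthogonal representation of $S_n$, and $P_\tau$ acts as an orthogonal projection. On $\mathbb R^n$ we have $C_t=M_t(I-J)$, where every entry of $J$ is $1/n$. Reversing the schedule shows that $C_t^{\mathsf T}$ has the law of $C_t$.

A partition $\lambda=(n-k,\mu)$ with $\mu\vdash k$ has *level* $k$. The dimensions satisfy $d_\lambda\le\binom nkd_\mu$, with asymptotic equality for fixed $k$, and $\sum_{\mu\vdash k}d_\mu^2=k!$. By [DS], $\mathbb E_\tau P_\tau$ acts in the irreducible representation $\lambda$ as the scalar
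$$
\theta_\lambda=\frac12+\frac1{2n^2}\sum_i\lambda_i(\lambda_i-2i+2)\in[0,1].
$$
Let $\kappa=k/n$. Since $\sum\lambda_i^2\le\min\{(n-k)^2+k^2,\ n(n-k)\}$,
$$
\theta_\lambda\le\min\{1-\kappa(1-\kappa),\ 1-\kappa/2\}\le e^{-0.55\kappa}.\tag{1}
$$
For the last inequality, use the first term when $\kappa\le0.45$. Otherwise use $-\log(1-\kappa/2)\ge\kappa/2+\kappa^2/8$.

Fourier inversion gives the orthogonal decomposition
$$
L_t=\sum_kL_t^{(k)},\qquad L_t^{(k)}(\sigma)=\sum_{\lambda\text{ of level }k}d_\lambda\operatorname{tr}_\lambda(\sigma^{-1}M_t).
$$
Here $L_t^{(0)}=1$ and $L_t^{(1)}=G_t$.

Since $P_\tau$ is a projection, $\mathbb E\operatorname{tr}_\lambda(M_t^{\mathsf T}M_t)=d_\lambda\theta_\lambda^t$. Put $\Sigma_k(t)=\sum_{\lambda\text{ of level }k}d_\lambda^2\theta_\lambda^t$. Plancherel and Cauchy–Schwarz give, respectively,
$$
\mathbb E(L_t^{(k)})^2=\Sigma_k(t),\qquad \mathbb E\max_\sigma|L_t^{(k)}(\sigma)|\le\Sigma_k(t/2).\tag{2}
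$$

**Lemma 3.**

1. If $v_m\to v\in(0,\infty)$, then $\limsup\mathbb EL_m^2\le e^v$.
2. If $m\ge2n\log n$, then $\sum_{k\ge2}\Sigma_k(m)\le Kv_m^{1.1}$.
3. $\sum_{k>\sqrt n}\Sigma_k(1.9\,n\log n)\to0$.

*Proof.* The squared dimensions at level $k$ sum to at most $\binom nk^2k!$. For $t\ge1.9\,n\log n$, (1) gives $\Sigma_k(t)\le4^nn^{-0.045k}$. Thus the levels $k>n/10$ contribute $o(1)$ in total. For the other levels we use
$$
\Sigma_k(t)\le\frac{\big(n^2e^{-s(1-k/n)}\big)^k}{k!}.\tag{3}
$$

At $t=1.9\,n\log n$ and $\sqrt n<k\le n/10$, this is at most $(en^{-0.21})^k$. This proves part 3.

In part 1, the right side of (3) tends to $v^k/k!$ for fixed $k$, and is at most $(Kn^{3k/n}/k)^k$. The function $k\mapsto n^{3k/n}/k$ is log-convex. Checking the endpoints shows that the bound is at most $2^{-k}$ on $[k_0,n/10]$, for a large constant $k_0$. Dominated convergence proves part 1.

For part 2, apply part 1 at time $\lceil2n\log n\rceil$, and use $\theta_\lambda\le e^{-1.1/n}$ for the remaining steps. ∎

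## 3. Fractional moments for $k$ cards

Fix $q\in(2,3)$ and put
$$
r=q/2,\qquad \alpha=\alpha(q)=2(1-2^{1-q}).
$$
The function $\alpha$ is strictly concave and equals $q/2$ at $q=2$ and $q=3$. Hence $1<r<\alpha<3/2$.

We need two elementary inequalities. First,
$$
(Y-D)^p\le Y^p-pY^{p-1}D+D^p\qquad(0\le D\le Y,\ 1\le p\le2).\tag{4}
$$
This follows from $(1-d)^p\le(1-d)(1-(p-1)d)$ on $[0,1]$.

Second, let $F(a)$ be $\|a\|^q$ on a Euclidean space, or one of $a_+^q$, $a_-^q$ on $\mathbb R$. Then
$$
\big|F(a+b)-F(a)-F(b)-\langle\nabla F(a),b\rangle-\langle\nabla F(b),a\rangle\big|\le K\|a\|^r\|b\|^r.\tag{5}
$$
Indeed, assume $\|b\|\le\|a\|$. Taylor expansion at $a$ bounds the left side by $K(\|a\|^{q-2}\|b\|^2+\|b\|^q+\|a\|\|b\|^{q-1})$, and each exponent of $\|b\|$ is at least $r$.

Let $\Omega_k$ be the set of injective $k$-tuples from $[n]$. Permutations act on functions by $(\gamma f)(z)=f(\gamma^{-1}z)$. Call $f:\Omega_k\to\mathbb R$ *harmonic* if it sums to zero whenever one coordinate ranges over its $n-k+1$ allowed values and the others are fixed. Each $P_\tau$ preserves harmonicity.

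For $S\subseteq[k]$ and an injection $x:S\to[n]$, let $f[x]=f\cdot\mathbf 1\{z:z|_S=x\}$. Define
$$
N_S(f)=\sum_x\|f[x]\|_2^q,\qquad N^\pm(f)=\sum_zf(z)_\pm^q .
$$
Thus $N_\emptyset(f)=\|f\|_2^q$ and $N_{[k]}(f)=\|f\|_q^q$, and always $N_S(f)\le\|f\|_2^q$. We write $S-i$ and $S+l$ for deleting and adding an element.

**Lemma 4 (one step).** Let $f$ be harmonic, $k\le n/4$ and $|S|=j$. With all terms on the right evaluated at $f$,
$$
\begin{aligned}
\mathbb E_\tau N_S(P_\tau f)\le{}&\Big(1-\frac{\alpha j+r(k-j)}n\Big)N_S+\frac K{n^r}\sum_{i\in S}N_{S-i}+\frac{Kk^{r-1}}n\sum_{l\notin S}N_{S+l}\\
&+\frac K{n^2}\Big(k^2N_S+\sum_{i\in S,\,l\notin S}N_{S-i+l}\Big),
\end{aligned}\tag{6}
$$
$$
\mathbb E_\tau N^-(P_\tau f)\le\Big(1-\frac{\alpha k(n-k)}{n^2}\Big)N^-+\frac K{n^r}\sum_{i=1}^kN_{[k]-i}.\tag{7}
$$
For $k=1$ we also have
$$
\big|\mathbb E_\tau N^\pm(P_\tau f)-(1-\alpha/n)N^\pm(f)\big|\le Kn^{-r}\|f\|_2^q.\tag{8}
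$$

*Proof.* Let $F=\|\cdot\|_2^q$ and $\tau=(u\,w)$. Then $n^2$ times the expected change of $N_S$ is
$$
\sum_x\sum_{u,w}\Big\{F\big(\tfrac12(f[x]+\tau(f[\tau x]))\big)-F(f[x])\Big\}.
$$
We split the sum according to how many endpoints lie in the range of $x$.

*Both endpoints.* For fixed $u,w$, this set of $x$ is invariant under $\tau$. By convexity its contribution is nonpositive.

*Neither endpoint.* The squared norm of $f[x]$ decreases by $D_{uw}=\frac14\|f[x]-\tau(f[x])\|_2^2$. Let $z^{l\to w}$ denote $z$ with coordinate $l$ replaced by $w$. Keep only the transpositions that move exactly one coordinate of $z$. Harmonicity gives
$$
\sum_{u,w\notin x}D_{uw}\ge\frac12\sum_{z|_S=x}\ \sum_{l\notin S}\ \sum_{w\notin z}\big(f(z)-f(z^{l\to w})\big)^2=(k-j)(n-k+1)\|f[x]\|_2^2 .
$$
Only tuples containing $u$ or $w$ are affected, so
$$
D_{uw}\le\sum_{l\notin S}\big(\|f[x,l\mapsto u]\|_2^2+\|f[x,l\mapsto w]\|_2^2\big).
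$$
By Hölder, $\sum_x\sum_{u,w\notin x}D_{uw}^r\le2n(2k)^{r-1}\sum_{l\notin S}N_{S+l}$. By (4) with $p=r$, this case contributes at most
$$
-r(k-j)(n-k+1)N_S+4nk^{r-1}\sum_{l\notin S}N_{S+l}.
$$

*Exactly one endpoint.* Fix $i\in S$. For an injection $y$ on $S-i$, write $g_u=f[y,i\mapsto u]$. The contribution of coordinate $i$ is
$$
2\sum_y\sum_{\substack{u,w\notin y\\u\ne w}}\big\{2^{-q}F(g_u+\tau g_w)-F(g_u)\big\}.
$$
Expand this by (5). The terms $F(g_u)$ and $F(g_w)$ total $-\alpha(n-j)N_S$. By Hölder, the remainders total at most
$$
K\sum_y\Big(\sum_u\|g_u\|_2^r\Big)^2\le Kn^{2-r}\sum_y\Big(\sum_u\|g_u\|_2^2\Big)^r=Kn^{2-r}N_{S-i}.
$$
The two gradient terms have equal sums, by symmetry in $u,w$. Put $x=(y,i\mapsto u)$, and let $f^{il}$ be $f$ with arguments $i$ and $l$ interchanged. Harmonicity gives
$$
\sum_{w\notin x}(u\,w)g_w=-f[x]+\sum_{l\notin S}f^{il}[x].
$$
To see this, evaluate at a tuple $z$ extending $x$. The values $w\notin z$ give $-f(z)$, and the value $w=z_l$ gives $f^{il}(z)$.

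The first term has nonpositive inner product with $\nabla F(f[x])$. By Young's inequality and $N_S(f^{il})=N_{S-i+l}(f)$, the others contribute at most $K\sum_{l\notin S}(N_S+N_{S-i+l})$. Adding the three cases proves (6).

For (7), repeat the argument with $S=[k]$ and $F(a)=a_-^q$, regarding each slice as a number. The second case contributes zero, and there are no indices $l\notin S$.

For (8), the expected change is
$$n^{-2}\sum_{u,w}\big\{2^{1-q}F(f(u)+f(w))-F(f(u))-F(f(w))\big\}.$$
Apply (5) to all pairs, including $u=w$. The gradient terms sum to zero, and the remainder is bounded as above. ∎

**Proposition 5.** Let $f$ be harmonic with $\|f\|_2\le1$. If $k\le n/4$ and $s(k/n)^{r-1}\le1$, then for $|S|=j$,
$$
\mathbb EN_S(M_tf)\le(Kk^{r-1})^k\,\big(e^{-\alpha s}+n^{1-r}e^{-rs}\big)^j\,e^{-rs(k-j)}.
$$

*Proof.* Let $K_0$ be the constant in (6). Define $\phi_0=\psi_0=1$ and
$$
\phi_{t+1}=\Big(1-\frac\alpha n\Big)\phi_t+\frac{2K_0}{n^r}\psi_t,\qquad
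\psi_{t+1}=\Big(1-\frac rn\Big)\psi_t+\frac{2K_0k^{r-1}}n\phi_t .
$$
We claim that, simultaneously for all $S$,
$$
\mathbb EN_S(M_tf)\le(1+4K_0k^2/n^2)^t\,\phi_t^{\,j}\psi_t^{\,k-j}.
$$
This holds at $t=0$. For the inductive step, substitute $\phi_t^{|S'|}\psi_t^{k-|S'|}$ for each $N_{S'}$ on the right of (6). Expand $\phi_{t+1}^j\psi_{t+1}^{k-j}$, keeping the terms of degree at most one in $K_0$. By Bernoulli's inequality and $(1-\frac3{2n})^k\ge\frac12$, these terms dominate the first line of (6). The second line is at most
$$2K_0k^2n^{-2}\phi_t^j\psi_t^{k-j}\le4K_0k^2n^{-2}\phi_{t+1}^j\psi_{t+1}^{k-j}.$$
This proves the claim. Its prefactor is at most $K^k$, because $sk/n\le1$.

Now set $\chi_t=\psi_t+2K_0k^{r-1}\phi_t/(\alpha-r)$. The recursions give
$$
\chi_{t+1}\le\Big(1-\frac rn+\frac{K(k/n)^{r-1}}n\Big)\chi_t .
$$
Hence $\psi_t\le\chi_t\le Kk^{r-1}e^{-rs}$. Inserting this in the recursion for $\phi$ and using $\alpha>r$ gives $\phi_t\le e^{-\alpha s}+Kk^{r-1}n^{1-r}e^{-rs}$. ∎

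Taking $k=1$, every row or column $x_t$ of $C_t$ satisfies, for $s\le n^{r-1}$,
$$
\mathbb E\|x_t\|_2^q\le Ke^{-rs},\qquad
\mathbb E\|x_t\|_q^q\le K(e^{-\alpha s}+n^{1-r}e^{-rs}).\tag{9}
$$

## 4. The profile

Choose $q\in(2,3)$ with $r>3/2-\eta$, and put $A_t=nC_t$. Permutations act on matrices by left multiplication, so $G_t(\sigma)=\rho\operatorname{tr}(\sigma^{-1}A_t)$.

### 4.1 The statistic at a uniform permutation

**Lemma 6.** Uniformly for $n\log n\le t\le n^{3/2-\eta}$,
$$
\mathbb E\left|\frac{\|A_t\|_2^2}{nv_t}-1\right|\to0,\qquad
\frac{\mathbb E\|A_t\|_q^q}{nv_t^{\,r}}\to0 .\tag{10}
$$
Consequently, along any such sequence of times, the law of $G_t(\sigma)/\sqrt{v_t}$ given the schedule converges weakly to $N(0,1)$, in probability.

*Proof.* By (9), the second quantity is at most $K(e^{-(\alpha-r)s}+n^{1-r})$.

The process $\rho^{-t}\|C_t\|_2^2/(n-1)$ is a martingale starting at $1$, because $\mathbb E_\tau P_\tau$ acts as $\rho$ on zero-sum vectors. In our time range, $\rho^t\sim e^{-s}$.

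A switch changes $\|C_t\|_2^2$ by at most the sum of the squared norms of the two chosen rows. By (9), each martingale difference therefore has absolute $r$th moment at most $Kn^{-r}$. By (T1), the $r$th moment of the distance from $1$ is at most $Ktn^{-r}\to0$. This proves (10). The last assertion follows from (T2). ∎

### 4.2 The statistic at the shuffled permutation

**Proposition 7.** If $v_m\to v\in(0,\infty)$, then $G_m(\pi_m)$ converges in law to $N(v,v)$.

*Proof.* **Step 1: change of schedule.** Following [M, Lemma 2.5], set $\tilde\tau_t=\pi_{t-1}^{-1}\tau_t\pi_{t-1}$. Given the bits, this sequence has the law of the original schedule. Also
$$\pi_t^{-1}P_{\tau_t}=\pi_{t-1}^{-1}P_{\tau_t}=P_{\tilde\tau_t}\pi_{t-1}^{-1}.$$
Iterating shows that $\pi_t^{-1}A_t$ has the law of $A_t$. So it suffices to prove $\operatorname{tr}A_m\Rightarrow N(v,v)$.

The same equality in law gives, for every function $0\le H\le1$ on matrices,
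$$
\mathbb EH(A_t)=\mathbb E\big[L_t(\sigma)H(\sigma^{-1}A_t)\big]\le\big(\mathbb EL_t^2\big)^{1/2}\big(\mathbb EH(\sigma^{-1}A_t)\big)^{1/2}.\tag{11}
$$

**Step 2: one-step variance.** For a matrix $X$ with zero row and column sums, let
$$
\xi=\operatorname{tr}X-\operatorname{tr}(P_\tau X)=\tfrac12(X_{uu}+X_{ww}-X_{uw}-X_{wu}).
$$
Averaging over $u,w$ gives $\mathbb E_\tau\xi=\operatorname{tr}X/n$ and
$$
V(X):=n\operatorname{Var}_\tau\xi=\frac12\Big(\sum_uX_{uu}^2+\frac{\|X\|_2^2+\operatorname{tr}(X^2)-(\operatorname{tr}X)^2}n\Big),
$$
$$
Q(X):=n\,\mathbb E_\tau|\xi-\mathbb E_\tau\xi|^q\le K\Big(\sum_u|X_{uu}|^q+\frac{\|X\|_q^q}n\Big).
$$
Fix $T>0$ and put $t_0=m-\lfloor Tn\rfloor$. We claim that, uniformly for $t_0\le t\le m$,
$$
\mathbb E\big[\,|V(\sigma^{-1}A_t)-v_t|+Q(\sigma^{-1}A_t)\big]\to0.\tag{12}
$$

Write $A=A_t$ and $X=\sigma^{-1}A$. Since $\mathbb E_\sigma\sum_u|X_{uu}|^q=\|A\|_q^q/n$, (10) handles $Q$. It also shows that $\|X\|_2^2/n-v_t\to0$ in $L^1$. Three terms of $V$ remain.

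* The sum $\sum_uX_{uu}^2$ has conditional mean $\|A\|_2^2/n$. By (T2), the contribution of entries of absolute value at most $1$ has conditional variance at most $\|A\|_q^q/(n-1)$. The contribution of the other entries has conditional mean at most $\|A\|_q^q/n$. So $\sum_uX_{uu}^2-v_t\to0$ in $L^1$.

* By (T2), $\mathbb E(\operatorname{tr}X)^2\le\mathbb E\|A\|_2^2/(n-1)=O(1)$.

* Using the zero row and column sums,
$$\mathbb E_\sigma\operatorname{tr}(X^2)=\frac{\|A\|_2^2}n+\frac{\|A\|_2^2}{n(n-1)}.$$
Replacing $\sigma$ by $\sigma\tau$ replaces $X$ by $X-ee^{\mathsf T}X$, where $e=\mathbf e_u-\mathbf e_w$. The absolute change in $\operatorname{tr}(X^2)$ is
$$\big|-2e^{\mathsf T}X^2e+(e^{\mathsf T}Xe)^2\big|\le4\|Ae\|_2\,\|A^{\mathsf T}\sigma e\|_2.$$
Averaging first over $\sigma$ and then over $\tau$, its mean square is at most $K\|A\|_2^4/n^2$. Random transpositions have spectral gap at least $1/n$ by (1). The Poincaré inequality therefore gives $\operatorname{Var}_\sigma\operatorname{tr}(X^2)\le K\|A\|_2^4/n$. Hence $\mathbb E|\operatorname{tr}(X^2)|/n=O(n^{-1/2})$.

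This proves (12).

**Step 3: transfer to the actual process.** Consider the Markov chain $X_{t+1}=P_{\tau_{t+1}}X_t$ from time $t_0$, and put
$$
\mathcal E=\frac1n\sum_{t=t_0}^{m-1}\big(|V(X_t)-v_t|+Q(X_t)\big).
$$
If $X_{t_0}=\sigma^{-1}A_{t_0}$, then $X_t$ has the law of $\sigma^{-1}A_t$, as one sees by conjugating the later switches by $\sigma$. For this initial law, (12) gives $\mathbb E\mathcal E\to0$.

Apply (11) at time $t_0$ with $H(X)=\mathbb P(\mathcal E>\varepsilon\mid X_{t_0}=X)$. By Lemma 3, $\mathbb EL_{t_0}^2$ is bounded. So $\mathcal E\to0$ in probability also for the chain $X_t=A_t$.

**Step 4: martingale limit.** Let $\bar\xi_t$ be the conditionally centered value of $\xi$ for $X=A_t$ and $\tau=\tau_{t+1}$. Then
$$
\operatorname{tr}A_m=\rho^{m-t_0}\operatorname{tr}A_{t_0}-\sum_{t=t_0}^{m-1}\rho^{m-t-1}\bar\xi_t .
$$
By Step 3 and (T3), the sum converges to a centered normal law of variance
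$$\int_0^Te^{-2y}\,ve^y\,dy=v(1-e^{-T}).$$
The first term has mean $n(n-1)\rho^m\to v$. By Step 1 and (T4), $\operatorname{Var}\operatorname{tr}A_t\le v_t+v_t^{3/2}$. So the variance of the first term has limit superior at most $ve^{-T}+v^{3/2}e^{-T/2}$. Let $n\to\infty$ and then $T\to\infty$. ∎

### 4.3 Proof of Theorem 1

**(c)** Put $\ell(x)=e^{x-v/2}$ and $\ell_R=\min(\ell,R)$. The function $\ell$ is the density of $N(v,v)$ with respect to $N(0,v)$, and $\mathbb E\ell(Y)^2=e^v$. Proposition 7 gives
$$
\mathbb E[L_m\,\ell_R(G_m)]=\mathbb E\,\ell_R(G_m(\pi_m))\to\mathbb E[\ell(Y)\ell_R(Y)].
$$
Lemma 6 gives $\mathbb E\ell_R(G_m)^2\to\mathbb E\ell_R(Y)^2$. Together with Lemma 3(1), these yield
$$
\limsup_n\mathbb E\big(L_m-\ell_R(G_m)\big)^2\le\mathbb E\big(\ell(Y)-\ell_R(Y)\big)^2 .
$$
The right side tends to $0$ as $R\to\infty$. Hence $L_m-\ell(G_m)\to0$ in probability, and $L_m^2$ is uniformly integrable.

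For bounded Lipschitz $g$, the remaining assertion follows from the conditional limit theorem in Lemma 6. Uniform integrability extends it to all continuous $g$ of quadratic growth.

**(a)** It suffices to treat sequences along which $v_m$ converges in $[0,\infty]$.

If the limit is finite and positive, use (c) with $g(x)=|x-1|/2$. The limit of $\Delta_m$ is the total variation distance between $N(0,v)$ and $N(v,v)$, which is $\Psi(v)$.

If $v_m\to\infty$, use the previous case, the monotonicity of $\Delta_m$ in $m$, and $\Psi(\infty)=1$.

If $v_m\to0$, then (2) and Lemma 3(2) give $\mathbb E|L_m-1-G_m|=o(\sqrt{v_m})$. The second moment of $G_m/\sqrt{v_m}$ is at most $1$. So Lemma 6 gives $\mathbb E_\sigma|G_m|/\sqrt{v_m}\to\sqrt{2/\pi}$ in $L^1$. Finally, $\Psi(v)\sim\sqrt{v/(2\pi)}$ as $v\to0$.

**(b)** Apply (a) with $\eta/2$ and solve $\Psi(v_m)=\varepsilon$. The derivative of $y\mapsto\log\Psi(e^y)$ is bounded away from zero on every half-line $(-\infty,y_0]$. A relative error $o(1)$ therefore moves $m/n$ by $o(1)$. ∎

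## 5. The pointwise cutoff

Now let $q$ be the minimizer defining $a_*$. It is the unique root greater than $1$ of $2^{q-1}=1+q\log2$. Numerically,
$$
q=2.4213\ldots,\qquad r=1.2106\ldots,\qquad\alpha=1.2532\ldots,\qquad a_*=2q/\alpha .
$$
In particular, $r-1-4(\alpha-r)>0.03$. So for all $p$ in a fixed neighbourhood of $q$,
$$
n^{1-p/2}e^{-ps/2}\le n^{-0.03}e^{-\alpha(p)s}\qquad(0\le s\le4\log n).\tag{13}
$$
Since $q$ is a critical point of $\alpha(p)/p$, there is a constant $\Lambda>0$ such that, for small $|h|$,
$$
\alpha(q(1+h))\ge(1+h)\alpha-\Lambda h^2 .\tag{14}
$$
Throughout this section, $3.8\,n\log n\le m\le4n\log n$. Put
$$
\beta=e^{-\alpha m/(qn)}=e^{-2m/(a_*n)},\qquad B=n^2\beta,\qquad q'=\frac q{q-1}.
$$

Informally, a typical card has a destination with excess probability about $\beta$, hence relative excess $n\beta$. Over $n$ cards these excesses add up to $B$, which equals $1$ at time $a_*n\log n$.

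### 5.1 The levels and the upper bound

By (2) and Lemma 3(3),
$$
\mathbb E\sum_{k>\sqrt n}\max_\sigma|L_m^{(k)}(\sigma)|\to0.\tag{15}
$$

Let $1\le k\le\sqrt n$. By Young's rule, $\mathbb R^{\Omega_k}$ contains $\lambda=(n-k,\mu)$ with multiplicity $d_\mu$, while $\mathbb R^{\Omega_{k-1}}$ does not contain it. Summing out a coordinate is equivariant, so this isotypic component consists of harmonic functions. Let $\mathsf Q_\lambda$ be the orthogonal projection onto it. For $x\in\Omega_k$, define
$$
f^x=\sum_{\lambda=(n-k,\mu)}\frac{d_\lambda}{\binom nkd_\mu}\,\mathsf Q_\lambda\mathbf 1_x,\qquad g^x=M_mf^x .
$$
Then $f^x$ is harmonic and $\|f^x\|_2\le1$. Taking traces in $\mathbb R^{\Omega_k}$ gives
$$
L_m^{(k)}(\sigma)=\binom nk\sum_{x\in\Omega_k}g^x(\sigma x).\tag{16}
$$

For $S\subseteq[k]$, put
$$
\Gamma_{k,S}=\Big(n^{-k}\sum_xN_S(g^x)\Big)^{1/q},\qquad
\Gamma_k^-=\Big(n^{-k}\sum_xN^-(g^x)\Big)^{1/q}\le\Gamma_{k,[k]} .
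$$
Proposition 5, (13) and Jensen's inequality give
$$
\mathbb E\Gamma_{k,S}\le(K\sqrt k)^k\,\beta^{|S|}\,e^{-(k-|S|)m/(2n)} .\tag{17}
$$

**Proof of Theorem 2(a).** Here $B\le e^{-2c/a_*}\le1$. By (16) and Hölder,
$$\max_\sigma|L_m^{(k)}(\sigma)|\le\binom nk\sum_x\|g^x\|_q\le\frac{n^{2k}}{k!}\Gamma_{k,[k]}.$$
Therefore (15) and (17) give
$$
\mathbb E\Delta_m^\infty\le\sum_{k\ge1}\frac{(K\sqrt k\,B)^k}{k!}+o(1)\le K'B+o(1).\qquad∎
$$

For the lower bound, we must prevent the higher levels from cancelling the first. The key fact is that the negative parts are small:
$$
\mathbb E\Gamma_k^-=o(\beta^k)\qquad\text{for each fixed }k.\tag{18}
$$
To prove this, note that $\mathsf Q_\lambda$ has constant diagonal, by transitivity. Hence
$$f^x(x)=\frac{\sum_{\lambda\text{ of level }k}d_\lambda^2}{\binom nk|\Omega_k|}\to1.$$
Since $\|f^x\|_2\le1$, it follows that $N^-(f^x)\to0$, uniformly in $x$.

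By Proposition 5 and (13), the last term of (7), evaluated at $M_tf^x$, has expectation at most $K_kn^{-1.03}e^{-\alpha ks}$. Iterating (7) gives
$$
\mathbb EN^-(g^x)\le K_k\beta^{qk}\big(N^-(f^x)+n^{-0.03}\log n\big),
$$
and (18) follows.

### 5.2 Many well-spread positive entries

Fix $a\in(3.8,a_*)$ and let $m=\lceil an\log n\rceil$. Put $\zeta=(1-a/a_*)/2>0$, so that $B\sim n^{4\zeta}$.

**Lemma 8.** With probability tending to $1$, there is a nonnegative matrix $W$, supported where $C_m>0$, such that:

* $W$ has at most $n/2$ nonzero columns;
* all row and column sums of $W$ are at most $n^{2\zeta}$;
* $\sum_{j,i}W_{ji}^{q'}\le2n$ and $\sum_{j,i}W_{ji}C_m(j,i)\ge n\beta/6$.

*Proof.* Fix $h>0$ so small that (13) and (14) apply to $q(1\pm h)\in(2,3)$, and $5\Lambda h<\zeta$. Constants in this proof may depend on $h$.

**Step 1: a higher moment.** Let $x_t$ be a column of $C_t$, and put $Y_t=\|x_t\|_q^q$ and $p=q(1+h)$. The switch $(u\,w)$ decreases $Y_t$ by an amount between $0$ and $|x_t(u)|^q+|x_t(w)|^q$. By (4) and (8),
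$$
\mathbb E_\tau Y_{t+1}^{1+h}\le\Big(1-\frac{(1+h)\alpha}n\Big)Y_t^{1+h}+\frac KnY_t^h\,n^{1-r}\|x_t\|_2^q+\frac4n\|x_t\|_p^p .
$$
By Young's inequality, $n$ times the middle term is at most
$$\Lambda h^2Y_t^{1+h}+K\big(n^{1-r}\|x_t\|_2^q\big)^{1+h}.$$
Set $\omega=(1+h)\alpha-\Lambda h^2$. Applying (9) with exponent $p$, and then (13) and (14), gives
$$
\mathbb EY_{t+1}^{1+h}\le(1-\omega/n)\,\mathbb EY_t^{1+h}+Ke^{-\omega s}/n .
$$
Thus $\mathbb EY_t^{1+h}\le K(1+s)e^{-\omega s}$, and so
$$
\mathbb E(e^{\alpha s}Y_t)^{1+h}\le Kn^{5\Lambda h^2}\qquad(t\le m).\tag{19}
$$
The same bound holds for rows.

**Step 2: a law of large numbers.** Put
$$Z_t=(1-\alpha/n)^{-t}\,\frac1n\sum_{j,i}C_t(j,i)_+^q,$$
so that $Z_0\to1$. By (8), (9) and (13), each predictable increment of $Z$ has expected absolute value at most $Kn^{-1.03}$. Their sum tends to $0$ in $L^1$.

A switch affects only two rows. By (19), each martingale increment of $Z$ therefore has absolute $(1+h)$th moment at most $Kn^{-1-h+5\Lambda h^2}$. By (T1), the martingale part also tends to $0$. Hence $Z_m\to1$ in probability. Writing $X=(C_m)_+/\beta$, this says
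$$
\frac1n\sum_{j,i}X_{ji}^q\to1\quad\text{in probability}.\tag{20}
$$

**Step 3: truncation.** Discard each row and each column in which the sum of the $X_{ji}^q$ exceeds $n^\zeta$. By (19), the expected loss in (20) is at most $Kn^{-\zeta h+5\Lambda h^2}=o(1)$.

Also discard all entries with $X_{ji}<n^{-\zeta}$. For these entries, $X_{ji}^q\le n^{-\zeta qh}X_{ji}^{q(1-h)}$. By (9), (13) and (14) at exponent $q(1-h)$, the expected loss is at most $Kn^{-\zeta qh+4\Lambda h^2}=o(1)$.

Set $W_{ji}=X_{ji}^{q-1}$ on the remaining entries, and $W_{ji}=0$ elsewhere. Then $W_{ji}\le n^\zeta X_{ji}^q$, which gives the bound on row and column sums. On the remaining entries,
$$W_{ji}^{q'}=X_{ji}^q,\qquad W_{ji}C_m(j,i)=\beta X_{ji}^q.$$
So with probability tending to $1$, we have $\sum W_{ji}^{q'}\le2n$ and $\sum W_{ji}C_m(j,i)\ge n\beta/2$.

Finally, keep only the $\lfloor n/2\rfloor$ columns contributing most to the last sum. They carry at least a third of it. ∎

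### 5.3 Proof of Theorem 2(b)

The maximum of $L_m$ is nonincreasing in $m$, so we may take $a$ and $m$ as in §5.2. Fix $R\ge1$, put $\delta=R/B$, and work on the event of Lemma 8. We construct a schedule-dependent probability measure $\nu$ on $S_n$ under which $L_m$ has large mean.

**The measure.** Mark each cell $(j,i)$ independently with probability $\delta W_{ji}$. Keep a mark if it is the only one in both its row and its column. Then choose $\sigma$ uniformly subject to $\sigma(i)=j$ for every kept mark. Let $\nu$ be the resulting law.

The row and column sums of $\delta W$ are $o(1)$. So each cell carries a kept mark with probability at least $\delta W_{ji}/2$.

At least $n/2$ columns have no mark. Hence, for $k\le\sqrt n$ and $x,y\in\Omega_k$,
$$
\nu(\sigma x=y)\le\sum_{S\subseteq[k]}(3/n)^{k-|S|}\prod_{l\in S}\delta W_{y_lx_l}.\tag{21}
$$
Here $S$ records which of the $k$ values are forced by kept marks. Given the marks, the other values occur with probability at most $(n/2-k)^{-(k-|S|)}$.

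**Level one.** The probability $\nu(\sigma(i)=j)$ is the probability of a kept mark at $(j,i)$, plus a term in $[0,3/n]$. Since $W$ is supported where $C_m>0$,
$$
\mathbb E_\nu L_m^{(1)}\ge(n-1)\,\frac\delta2\cdot\frac{n\beta}6-3\|C_m\|_1\ge\frac R{13}-3n\|C_m\|_2 .
$$
The error term tends to $0$ in probability, because
$$
\mathbb E\,n\|C_m\|_2\le n^{3/2}e^{-m/(2n)}\le n^{-0.4}.\tag{22}
$$

**Levels $2\le k\le\sqrt n$.** By (16) and (21),
$$
-\mathbb E_\nu L_m^{(k)}\le\binom nk\sum_S(3/n)^{k-|S|}\,\delta^{|S|}\sum_{x,y}\Big(\prod_{l\in S}W_{y_lx_l}\Big)g^x(y)_- .
$$
For $S\ne[k]$, Cauchy–Schwarz bounds the sum of $g^x(y)_-$ over the coordinates of $y$ outside $S$ by $n^{(k-|S|)/2}\|g^x[y|_S]\|_2$. For every $S$, we then apply Hölder over the pairs $(x,y|_S)$, using
$$\sum_{x,\,y|_S}\ \prod_{l\in S}W_{y_lx_l}^{q'}\le(2n)^k.$$
This gives $-\mathbb E_\nu L_m^{(k)}\le E_k$, where
$$
E_k=\frac{(6n^2)^k}{k!}\Big(\delta^k\Gamma_k^-+\sum_{S\ne[k]}\delta^{|S|}n^{-(k-|S|)/2}\,\Gamma_{k,S}\Big).
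$$

The variable $E_k$ does not involve $W$, so we can average it over all schedules. Recall that $n^2\delta\beta=R$. By (17) and (22), the term indexed by $S$ has expectation at most
$$\frac{(K\sqrt k)^k}{k!}\,R^{|S|}\,n^{-0.4(k-|S|)}.$$
The same bound with $S=[k]$ covers the term containing $\Gamma_k^-$. Thus $\mathbb EE_k\le(KR\sqrt k)^k/k!$, which is summable in $k$.

For each fixed $k$, the terms with $S\ne[k]$ tend to $0$ by this bound, and the term containing $\Gamma_k^-$ tends to $0$ by (18). Dominated convergence gives $\sum_{2\le k\le\sqrt n}\mathbb EE_k\to0$.

**Conclusion.** The levels above $\sqrt n$ are negligible by (15). Therefore
$$
\max_\sigma L_m(\sigma)\ge\mathbb E_\nu L_m\ge1+\frac R{13}-o_{\mathbb P}(1).
$$
Since $R$ is arbitrary, $\max_\sigma L_m(\sigma)\to\infty$ in probability. ∎
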